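\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{rk}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sL}{\overline{\sigma}}
\newcommand{\BL}{\overline{B}}
\newcommand{\hth}{\widehat{\vartheta}_{2,n}}
\newcommand{\tth}{\widetilde{\vartheta}_{2,n}}
\newcommand{\Vopt}{V^{\mathrm{opt}}_\vartheta(\sigma,\overline{\sigma})}

\begin{document}

\title{Efficient estimation in a two-factor volatility model: a short proof}
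\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\'eron, Gruet and Hoffmann constructed a one-step estimator of the time to maturity parameter in a two-factor model for forward prices. They showed that it attains the semiparametric variance bound when the volatility processes have H\"older regularity greater than $1/2$. We give a short and self-contained proof of their theorem. A linear change of variables turns the model into a regression and yields an exact formula for the estimation error, whose limit follows from elementary stochastic calculus and the central limit theorem for i.i.d.\ vectors. No rate of convergence is needed for the volatility estimator. The result therefore extends to c\`adl\`ag volatility processes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and setting}

Forward prices of electricity fluctuate more as delivery approaches. Two-factor models, such as that of Kiesel \emph{et al.}~\cite{KSB}, describe this by adding to a long-term factor a short-term one that is damped exponentially in the time to maturity. F\'eron \emph{et al.}~\cite{FGH} studied how precisely the damping rate can be estimated from high-frequency data when both factors have unknown random volatilities. Our purpose is to simplify the proof of their main result, \cite[Theorem~3]{FGH}.

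Let $(B,\BL)$ be a two-dimensional Brownian motion on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq 0},\P)$. Two log-prices, with known maturities $T_1<T_2$, evolve on $[0,T]$, $T\leq T_1$, according to
\begin{equation}\label{eq:model}
X_t^j=X_0^j+\int_0^t b_s^j\,ds+\int_0^t e^{-\vartheta(T_j-s)}\sigma_s\,dB_s+\int_0^t\sL_s\,d\BL_s,\qquad j=1,2.
\end{equation}
The processes $b^1,b^2,\sigma,\sL$ are adapted and c\`adl\`ag, and $\vartheta>0$ is the parameter of interest. The data are the increments $\Delta_i^nX=X_{t_i}-X_{t_{i-1}}$, $i=1,\ldots,n$, where $t_i=i\Delta_n$ and $\Delta_n=T/n$. The horizon $T$ is fixed, $n\to\infty$, and we write $\tau=T_2-T_1$.

The estimator of \cite{FGH} corrects a preliminary estimator by one step along the efficient score, in which $\sL^2$ is replaced by a local estimator. Its analysis there combines a limit theorem for the preliminary estimator, a bias--variance study of the local estimator, a Taylor expansion of the score, Le Cam's discretisation and a stable limit theorem for martingale arrays. We replace these by three observations.
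\begin{enumerate}
\item The increments of $X^2$ follow a linear regression on those of $X^1-X^2$, with slope $1/(e^{\vartheta\tau}-1)$. In these coordinates the efficient score is found by symmetry, and the error of the one-step estimator is an explicit function of three weighted sums.
\item The leading sum is a martingale when its weights are predictable. Its terms are then orthogonal, so that any consistent approximation of them is good enough, however slowly it converges.
\item The actual weights are not predictable, but they depend on the future only through one real number. Differentiating with respect to that number gives another martingale, and this shows that the dependence is negligible.
\end{enumerate}

The first observation connects the problem with earlier work on regression. That estimated variances can serve as weights with no loss of efficiency goes back to Carroll~\cite{Carroll} and Robinson~\cite{Robinson}; see Xu and Phillips~\cite{XP} for variances that change with time. For a constant slope between two semimartingales, Li \emph{et al.}~\cite{LTT} obtained the efficiency bound and attained it with a different estimator, built from blockwise volatility estimates. Rei{\ss} \emph{et al.}~\cite{RTT} test constancy of the slope, and normalise by a variance computed from past data to preserve a martingale structure, as \cite{FGH} also does. Altmeyer and Bibinger~\cite{AB} control estimated weights through their derivatives in a model with observation noise.

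The individual tools below are classical. We remove the drift by a change of measure, as in \cite{MZ,FGH}. Bounding the oscillation of a random function by the integral of its derivative is the simplest case of the Sobolev inequalities used in quasi-likelihood analysis, see for instance \cite{Yoshida}. The proof of Lemma~\ref{lem:clt} is a mixing argument in the tradition of R\'enyi~\cite{Renyi} and Aldous and Eagleson~\cite{AE}.

\subsection{Main results and organisation of the paper}

Section~\ref{sec:results} recalls the estimators of \cite{FGH} and states Theorem~\ref{thm:main}, which contains both assertions of \cite[Theorem~3]{FGH}. The limit theorem is obtained under weaker hypotheses: no smoothness is required of the drifts or the volatilities, any bandwidth with $\Delta_n\ll h_n\ll 1$ is allowed, and the preliminary estimator need not be rounded. This covers in particular the regularity $\alpha=1/2$, left open in \cite[Section~3.2]{FGH}. Section~\ref{sec:proofs} contains the proof, which uses no result of \cite{FGH}. One elementary lemma is proved in the Appendix.

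\section{Construction of the estimators and convergence results}\label{sec:results}

\subsection{Preliminary estimation of $\vartheta$}

We write $\theta>0$ for a generic value of the parameter. Let
\[
\Psi^n=\frac{\sum_{i=1}^n(\Delta_i^nX^2-\Delta_i^nX^1)^2}{\sum_{i=1}^n\big((\Delta_i^nX^2)^2-(\Delta_i^nX^1)^2\big)},
\qquad
\psi(\theta)=\frac{(e^{-\theta T_2}-e^{-\theta T_1})^2}{e^{-2\theta T_2}-e^{-2\theta T_1}}.
\]
The preliminary estimator is $\hth=\psi^{-1}(\Psi^n)$ if $\Psi^n\in(-1,0)$, and $\hth=0$ otherwise. In \cite{FGH} it is then rounded to $\Delta_n^{1/2}\lfloor\Delta_n^{-1/2}\hth\rfloor$. Either version may be used in \eqref{eq:spot} below, and either version in \eqref{eq:onestep}.

\subsection{Estimation of the long-term volatility}

\begin{assumption}\label{asm}
There are known constants $0<\tilde c\leq c$ such that, almost surely, $\sigma_t$ and $\sL_t$ belong to $[\tilde c,c]$ for all $t\in[0,T]$.
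\end{assumption}

Given a bandwidth $h_n>0$ and a threshold $\varpi_n>0$, put $\vartheta_n^*=\max(\hth,\varpi_n)$ and
\begin{equation}\label{eq:spot}
\widehat{\sL}_{n,t}^{\,2}=\frac1{h_n}\sum_{j:\;t-h_n\leq t_{j-1}<t}\frac{(\Delta_j^nX^2)^2-e^{-2\vartheta_n^*\tau}(\Delta_j^nX^1)^2}{1-e^{-2\vartheta_n^*\tau}}.
\end{equation}
For $i$ in $\cI_n=\{1\leq i\leq n:\ t_{i-1}\geq h_n\}$, this estimator is truncated to
\[
\widehat\mu_i=\min\big(\max(\widehat{\sL}_{n,t_{i-1}}^{\,2},\tilde c^2),c^2\big).
\]

\subsection{Efficient estimation of $\vartheta$}

\subsubsection*{The Gaussian experiment}

For $\alpha>0$ and $0<\tilde c<c$, let $\Sigma(c,\tilde c)$ be the set of pairs of deterministic functions $\sigma,\sL:[0,T]\to[\tilde c,c]$ such that
\[
(\sigma_t^2-\sigma_s^2)^2+(\sL_t^2-\sL_s^2)^2\leq c|t-s|^{2\alpha},\qquad s,t\in[0,T].
\]
The experiment $\cE^n$ is obtained from \eqref{eq:model} by taking $b^1=b^2=0$ and $(\vartheta,\sigma,\sL)\in(0,\infty)\times\Sigma(c,\tilde c)$.

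Fix $i$ and the true parameter. Consider the paths $(\sigma^u,\sL^u)$ in $\Sigma(c,\tilde c)$, defined for small $u\geq0$ and starting at $(\sigma,\sL)$, along which the law of $\Delta_i^nX$ is differentiable in quadratic mean at $u=0$. Let $\cT$ be the closed linear span in $L^2$ of their scores. The \emph{efficient score} is the score for $\vartheta$ minus its orthogonal projection on $\cT$, see \cite[Section~25.4]{vdV}.

\subsubsection*{The one-step estimator}

For $\theta,\mu>0$, let
\[
\widetilde\ell^{\,i,n}_{\theta,\mu}=\frac{\tau e^{-\theta\tau}\,(\Delta_i^nX^2-\Delta_i^nX^1)(\Delta_i^nX^2-e^{-\theta\tau}\Delta_i^nX^1)}{(1-e^{-\theta\tau})^3\,\Delta_n\,\mu},
\]
and define
\begin{equation}\label{eq:onestep}
\tth=\hth+\frac{\sum_{i\in\cI_n}\widetilde\ell^{\,i,n}_{\hth,\widehat\mu_i}}{\sum_{i\in\cI_n}\big(\widetilde\ell^{\,i,n}_{\hth,\widehat\mu_i}\big)^2}.
\end{equation}
The proof will show that this expression makes sense with probability tending to one. Elsewhere $\tth$ may be given any value.

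\subsubsection*{Convergence result}

Random vectors $U_n$ converge \emph{stably} to $U$, defined on an extension of the probability space, if $\E[Yf(U_n)]\to\E[Yf(U)]$ for every bounded continuous $f$ and every integrable $\cF$-measurable $Y$. It suffices to check this for bounded $Y$ and complex exponentials $f$. If moreover $U_n'\to U'$ in probability, then $(U_n,U_n')\to(U,U')$ stably; see \cite{AE} or \cite[Section~2.2.1]{JP}. We denote by $\cN(0,V)$ a variable whose conditional law given $\cF$ is centred Gaussian with variance $V$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item In $\cE^n$, the efficient score for $\vartheta$ based on $\Delta_i^nX$ is $\widetilde\ell^{\,i,n}_{\vartheta,\mu_i}$, where $\mu_i=\Delta_n^{-1}\int_{t_{i-1}}^{t_i}\sL_t^2\,dt$.
\item In the general model \eqref{eq:model}, suppose that Assumption~\ref{asm} holds and that $h_n\to0$, $h_n/\Delta_n\to\infty$ and $\varpi_n\to0$. Then
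\[
\Delta_n^{-1/2}\big(\tth-\vartheta\big)\to\cN\big(0,\Vopt\big)
\]
stably, hence in distribution, where
\[
\Vopt=\frac{(e^{\vartheta T_2}-e^{\vartheta T_1})^2}{(T_2-T_1)^2}\Big(\int_0^T\frac{e^{2\vartheta t}\sigma_t^2}{\sL_t^2}\,dt\Big)^{-1}.
\]
\end{enumerate}
\end{thm}

\begin{rk}
In \cite[Theorem~3]{FGH}, the pair $(\sigma,\sL)$ lies almost surely in $\Sigma(c,\tilde c)$ with $\alpha>1/2$, the drifts satisfy a Besov-type condition, and $h_n=\Delta_n^{1/(2\alpha+1)}$. These hypotheses imply ours. The interpretation of $\Vopt$ as a lower bound is the subject of a separate statement, \cite[Theorem~2]{FGH}, which we neither use nor reprove.
\end{rk}

\begin{rk}
We have corrected three misprints in the arXiv text of \cite{FGH}. The window in \eqref{eq:spot} is printed with $(j-1)/n$ in place of $t_{j-1}$. The bounds defining $\Sigma(c,\tilde c)$ are printed for $\sigma$ only, but are used for $\sL$ as well. The truncation is printed as $\max(\min(\cdot,\tilde c^2),c)$, which is constant when $\tilde c^2\leq c$; we read it as the projection on $[\tilde c^2,c^2]$. Our proof applies equally to the projection on any compact interval of $(0,\infty)$ that contains the values of $\sL^2$.
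\end{rk}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries: localisation and regression form}

Set
\[
\beta(\theta)=\frac1{e^{\theta\tau}-1},\qquad \beta=\beta(\vartheta),\qquad \kappa=\beta(2\vartheta)=\frac{\beta^2}{1+2\beta},\qquad a_t=(e^{-\vartheta T_1}-e^{-\vartheta T_2})e^{\vartheta t}\sigma_t.
\]
The process $a$ is bounded and bounded away from zero, and \eqref{eq:model} reads
\[
d(X_t^1-X_t^2)=(b_t^1-b_t^2)\,dt+a_t\,dB_t,\qquad dX_t^2=b_t^2\,dt+\beta a_t\,dB_t+\sL_t\,d\BL_t.
\]

\subsubsection*{Removing the drift}

Truncating $b^1$ and $b^2$ at $\pm K$ leaves the data unchanged on an event whose probability tends to one as $K\to\infty$, so we may suppose the drifts bounded. Then $\lambda=(b^1-b^2)/a$ and $\overline\lambda=(b^2-\beta a\lambda)/\sL$ are bounded. By Girsanov's theorem, $(B+\int_0^\cdot\lambda_t\,dt,\ \BL+\int_0^\cdot\overline\lambda_t\,dt)$ is a Brownian motion on $[0,T]$ under some probability $\Q$ equivalent to $\P$, and $X$ has no drift when written in terms of it. Assumption~\ref{asm} still holds under $\Q$. Stable convergence under $\Q$ gives stable convergence under $\P$, on replacing $Y$ by $Y\,d\P/d\Q$. From now on, we therefore take $b^1=b^2=0$.

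\subsubsection*{The regression}

Let $x_i=\Delta_n^{-1/2}(\Delta_i^nX^1-\Delta_i^nX^2)$ and $y_i=\Delta_n^{-1/2}\Delta_i^nX^2$; we omit the index $n$ in arrays. Then
\begin{equation}\label{eq:reg}
y_i=\beta x_i+\varepsilon_i,\qquad x_i=\Delta_n^{-1/2}\int_{t_{i-1}}^{t_i}a_t\,dB_t,\qquad \varepsilon_i=\Delta_n^{-1/2}\int_{t_{i-1}}^{t_i}\sL_t\,d\BL_t.
\end{equation}
With $r=e^{-\theta\tau}$, we have $\beta(\theta)=r/(1-r)$ and $\beta'(\theta)=-\tau r/(1-r)^2$. Substituting $\Delta_i^nX^1=\Delta_n^{1/2}(x_i+y_i)$ and $\Delta_i^nX^2=\Delta_n^{1/2}y_i$ in the definitions gives
\begin{equation}\label{eq:dict}
\psi(\theta)=\frac{-1}{1+2\beta(\theta)},\qquad
\Psi^n=\frac{-1}{1+2\sum_i x_iy_i/\sum_i x_i^2},\qquad
\widetilde\ell^{\,i,n}_{\theta,\mu}=\beta'(\theta)\,\frac{x_i\big(y_i-\beta(\theta)x_i\big)}{\mu}.
\end{equation}
Here and below, $\sum_i$ runs over $i=1,\ldots,n$. In the same way, with $k_n=\lfloor h_n/\Delta_n\rfloor$ and $\widehat\kappa_n=\beta(2\vartheta_n^*)$, we have for $i\in\cI_n$
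\begin{equation}\label{eq:AR}
\widehat{\sL}_{n,t_{i-1}}^{\,2}=A_i-\widehat\kappa_nR_i,\qquad
A_i=\frac{\Delta_n}{h_n}\sum_{j=i-k_n}^{i-1}y_j^2,\qquad
R_i=\frac{\Delta_n}{h_n}\sum_{j=i-k_n}^{i-1}(x_j^2+2x_jy_j).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} (1)}

The map from $\Delta_i^nX$ to $(x_i,y_i)$ is a linear bijection that does not involve the parameters, so it preserves scores. In $\cE^n$, the variables $x_i$ and $\varepsilon_i=y_i-\beta x_i$ are independent and centred Gaussian, with variances $p=p(\vartheta,\sigma)=\Delta_n^{-1}\int_{t_{i-1}}^{t_i}a_t^2\,dt$ and $\mu_i$. The score for $\vartheta$ is thus
\begin{equation}\label{eq:score}
\partial_\vartheta\Big(-\frac12\log(p\mu_i)-\frac{x_i^2}{2p}-\frac{(y_i-\beta(\vartheta)x_i)^2}{2\mu_i}\Big)
=\beta'(\vartheta)\frac{x_i\varepsilon_i}{\mu_i}+\frac{\partial_\vartheta p}{2p}\Big(\frac{x_i^2}{p}-1\Big).
\end{equation}

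Along a nuisance path, $\beta$ is fixed and the density $f_u$ of $(x_i,\varepsilon_i)$ is even in its first variable. The score of the path, being the $L^2$ limit of $2u^{-1}(\sqrt{f_u/f_0}-1)$, has the same symmetry. Hence $x_i\varepsilon_i$ is orthogonal to $\cT$.

Now choose a constant $v\in(\tilde c,c)$ with $p(\vartheta,v)\neq p(\vartheta,\sigma)$. The path $(\sigma^u)^2=(1-u)\sigma^2+uv^2$, $\sL^u=\sL$, $0\leq u\leq1$, stays in $\Sigma(c,\tilde c)$ and changes only $p$, at a nonzero speed. Its score is a nonzero multiple of $x_i^2/p-1$, so the last term of \eqref{eq:score} belongs to $\cT$. The efficient score is therefore $\beta'(\vartheta)x_i\varepsilon_i/\mu_i$, which equals $\widetilde\ell^{\,i,n}_{\vartheta,\mu_i}$ by \eqref{eq:dict}. \qed

\subsection{Proof of Theorem~\ref{thm:main} (2)}

We say that an array $(z_i)$ has \emph{bounded moments} if $\sup_{n,i}\E|z_i|^q<\infty$ for every $q\geq1$. This holds for $x_i$ and $\varepsilon_i$ by the Burkholder--Davis--Gundy inequality, and then for $R_i$ by Minkowski's inequality. By It\^o's formula and $\langle B,\BL\rangle=0$, both $x_i\varepsilon_i$ and $\varepsilon_i^2-\mu_i$ are martingale differences for $(\cF_{t_i})$. For square integrable martingale differences $z_i$, orthogonality gives
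\begin{equation}\label{eq:orth}
\E\Big[\Big(\Delta_n^{1/2}\sum_iz_i\Big)^2\Big]=\Delta_n\sum_i\E[z_i^2].
\end{equation}

Let $g(v)=1/\min(\max(v,\tilde c^2),c^2)$, a bounded Lipschitz function on $\R$. For $\gamma\in\R$, define the weights
\[
w_i(\gamma)=g(A_i-\gamma R_i)\ \text{ if }i\in\cI_n,\qquad w_i(\gamma)=0\ \text{ otherwise}.
\]
For deterministic $\gamma$, the weight $w_i(\gamma)$ is $\cF_{t_{i-1}}$-measurable. We write $\widehat w_i=w_i(\widehat\kappa_n)$. By \eqref{eq:AR}, $\widehat w_i=1/\widehat\mu_i$ for $i\in\cI_n$.

\medskip
\noindent{\bf Step 1.} \emph{The preliminary estimator.} We have $\Delta_n\sum_ix_i^2\to\int_0^Ta_t^2\,dt>0$ in probability, by convergence of the quadratic variation, and $\Delta_n\sum_ix_i\varepsilon_i=O_\P(\Delta_n^{1/2})$ by \eqref{eq:orth}. The least squares slope $\sum_ix_iy_i/\sum_ix_i^2$ is therefore $\beta+O_\P(\Delta_n^{1/2})$. By \eqref{eq:dict}, it equals $\beta(\hth)$ whenever it is positive. Since $\beta(\cdot)$ is a diffeomorphism of $(0,\infty)$,
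\begin{equation}\label{eq:prelim}
\hth-\vartheta=O_\P(\Delta_n^{1/2}),\qquad\text{and so}\qquad\widehat\kappa_n\to\kappa\ \text{ in probability}.
\end{equation}
Rounding does not affect \eqref{eq:prelim}, and nothing else about $\hth$ or $\widehat\kappa_n$ will be used.

\medskip
\noindent{\bf Step 2.} \emph{Freezing the volatilities.} For two arrays with bounded moments, write $z_i\simeq z_i'$ if, for Lebesgue almost every $t\in(0,T)$, we have $z_i-z_i'\to0$ in probability along $i=\lceil t/\Delta_n\rceil$. Such relations can be multiplied together. By uniform integrability and dominated convergence, $z_i\simeq z_i'$ implies
\begin{equation}\label{eq:L2}
\Delta_n\sum_i\E\big[(z_i-z_i')^2\big]=\int_0^T\E\big[(z_{\lceil t/\Delta_n\rceil}-z'_{\lceil t/\Delta_n\rceil})^2\big]dt\to0.
\end{equation}
Let $\xi_i=\Delta_n^{-1/2}\Delta_i^nB$ and $\eta_i=\Delta_n^{-1/2}\Delta_i^n\BL$. We claim that, for any random variables $\gamma_n\to\kappa$ in probability,
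\begin{equation}\label{eq:freeze}
x_i\simeq a_{t_{i-1}}\xi_i,\qquad\varepsilon_i\simeq\sL_{t_{i-1}}\eta_i,\qquad w_i(\gamma_n)\simeq\sL_{t_{i-1}}^{\,-2}.
\end{equation}

A c\`adl\`ag path has countably many jumps. By Fubini's theorem, almost every $t\in(0,T)$ is thus almost surely a continuity point of $(a,\sL)$. Fix such a $t$ and take $i=\lceil t/\Delta_n\rceil$, which lies in $\cI_n$ for large $n$. By bounded convergence,
\[
\E\big[(x_i-a_{t_{i-1}}\xi_i)^2\big]=\E\Big[\Delta_n^{-1}\int_{t_{i-1}}^{t_i}(a_s-a_{t_{i-1}})^2ds\Big]\to0,
\]
and likewise for $\varepsilon_i$. Next, \eqref{eq:reg} and the identity $(1+2\beta)\kappa=\beta^2$ give
\[
y_j^2-\kappa(x_j^2+2x_jy_j)=\varepsilon_j^2+2(\beta-\kappa)x_j\varepsilon_j=\mu_j+\zeta_j,
\]
where the $\zeta_j$ are martingale differences with bounded moments. Hence
\[
A_i-\gamma_nR_i=\frac1{h_n}\int_{t_{i-1}-k_n\Delta_n}^{t_{i-1}}\sL_s^2\,ds+\frac{\Delta_n}{h_n}\sum_{j=i-k_n}^{i-1}\zeta_j-(\gamma_n-\kappa)R_i.
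\]
The first term tends to $\sL_t^2$ almost surely, since $h_n\to0$ and $k_n\Delta_n/h_n\to1$. The second has second moment $O(1/k_n)$, and the third is $o_\P(1)$. As $g$ is continuous and $g(\sL_t^2)=\sL_t^{\,-2}$, this proves \eqref{eq:freeze}.

\medskip
\noindent{\bf Step 3.} \emph{Making the weights predictable.} Put $G_n(\gamma)=\Delta_n^{1/2}\sum_iw_i(\gamma)x_i\varepsilon_i$. This is a Lipschitz function of $\gamma$, with derivative
\[
G_n'(\gamma)=-\Delta_n^{1/2}\sum_{i\in\cI_n}g'(A_i-\gamma R_i)R_i\,x_i\varepsilon_i
\]
almost everywhere, where $g'(v)=-v^{-2}$ on $(\tilde c^2,c^2)$ and $g'(v)=0$ elsewhere. For each fixed $\gamma$ the summands are martingale differences, so \eqref{eq:orth} gives $\E|G_n'(\gamma)|\leq C$, with $C$ independent of $n$ and $\gamma$. For every $\rho>0$,
\[
\E\Big[\sup_{|\gamma-\kappa|\leq\rho}|G_n(\gamma)-G_n(\kappa)|\Big]\leq\int_{\kappa-\rho}^{\kappa+\rho}\E|G_n'(\gamma)|\,d\gamma\leq2C\rho.
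\]
Since $\P(|\widehat\kappa_n-\kappa|>\rho)\to0$ and $\rho$ is arbitrary, $G_n(\widehat\kappa_n)-G_n(\kappa)\to0$ in probability.

\medskip
\noindent{\bf Step 4.} \emph{Three limits.} We need the following special case of the stable limit theorems in \cite{JP}. A direct proof is given in the Appendix.

\begin{lem}\label{lem:clt}
If $\phi$ is a bounded, adapted, c\`adl\`ag process, then $Z_n(\phi)=\Delta_n^{1/2}\sum_i\phi_{t_{i-1}}\xi_i\eta_i$ converges stably to $\cN\big(0,\int_0^T\phi_t^2\,dt\big)$.
\end{lem}

Take $\phi=a/\sL$ and $J=\int_0^T\phi_t^2\,dt>0$. Multiplying the relations \eqref{eq:freeze}, with $\gamma_n=\kappa$ or $\gamma_n=\widehat\kappa_n$, we get
\[
w_i(\kappa)x_i\varepsilon_i\simeq\phi_{t_{i-1}}\xi_i\eta_i,\qquad
\widehat w_ix_i^2\simeq\phi_{t_{i-1}}^2\xi_i^2,\qquad
(\widehat w_ix_i\varepsilon_i)^2\simeq\phi_{t_{i-1}}^2\xi_i^2\eta_i^2.
\]
Both sides of the first relation are martingale differences, so $G_n(\kappa)-Z_n(\phi)\to0$ in $L^2$ by \eqref{eq:orth} and \eqref{eq:L2}. Step~3 and Lemma~\ref{lem:clt} then yield
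\begin{equation}\label{eq:G}
G_n(\widehat\kappa_n)\to\cN(0,J)\quad\text{stably}.
\end{equation}
In the other two relations, the right-hand side is $\phi_{t_{i-1}}^2$ plus a martingale difference with bounded moments. The Riemann sums $\Delta_n\sum_i\phi_{t_{i-1}}^2$ converge to $J$, so \eqref{eq:orth}, \eqref{eq:L2} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:LLN}
\Delta_n\sum_i\widehat w_ix_i^2\to J,\qquad\Delta_n\sum_i(\widehat w_ix_i\varepsilon_i)^2\to J\qquad\text{in probability}.
\end{equation}

\medskip
\noindent{\bf Step 5.} \emph{Conclusion.} Let $\delta_n=\beta(\hth)-\beta$. By \eqref{eq:reg} and \eqref{eq:dict}, the scores in \eqref{eq:onestep} are equal to $\beta'(\hth)\,\widehat w_i(x_i\varepsilon_i-\delta_nx_i^2)$. Setting
\[
C_n=\Delta_n\sum_i\widehat w_ix_i^2,\qquad D_n=\Delta_n\sum_i\widehat w_i^2(x_i\varepsilon_i-\delta_nx_i^2)^2,
\]
we obtain the exact formula
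\begin{equation}\label{eq:exact}
\Delta_n^{-1/2}\big(\tth-\vartheta\big)=\frac{G_n(\widehat\kappa_n)}{\beta'(\hth)D_n}
+\Delta_n^{-1/2}\Big(\hth-\vartheta-\frac{\delta_n}{\beta'(\hth)}\,\frac{C_n}{D_n}\Big).
\end{equation}
When the square in $D_n$ is expanded, the coefficients of $\delta_n$ and $\delta_n^2$ are bounded in $L^1$. Since $\delta_n=o_\P(1)$, \eqref{eq:LLN} shows that $C_n$ and $D_n$ both tend to $J$ in probability. By the mean value theorem, $\delta_n/\beta'(\hth)=(\hth-\vartheta)(1+o_\P(1))$. The last term of \eqref{eq:exact} is thus $\Delta_n^{-1/2}(\hth-\vartheta)\,o_\P(1)$, which is $o_\P(1)$ by \eqref{eq:prelim}. By \eqref{eq:G}, the first term converges stably to $\cN\big(0,1/(\beta'(\vartheta)^2J)\big)$. Finally,
\[
\beta'(\vartheta)\,a_t=-\frac{(T_2-T_1)\,e^{\vartheta t}\sigma_t}{e^{\vartheta T_2}-e^{\vartheta T_1}},
\]
so that $1/(\beta'(\vartheta)^2J)=\Vopt$. \qed

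\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:clt}}

Let $W$ be a Brownian motion independent of $\cF$, on an extension of the probability space, and put $S_n(t)=\Delta_n^{1/2}\sum_{i:\,t_{i-1}<t}\xi_i\eta_i$ for $t\in[0,T]$. The vectors $(\xi_i,\eta_i,\xi_i\eta_i)$ are i.i.d.\ and centred, with identity covariance matrix and a law that does not depend on $n$. By the ordinary central limit theorem and the continuity of $(B,\BL)$, the finite-dimensional distributions of $(B,\BL,S_n)$ converge to those of $(B,\BL,W)$.

Fix $m\geq1$ and let $s_l=lT/m$. For bounded continuous $f$, we thus have
\[
\E\big[Yf(S_n(s_1),\ldots,S_n(s_m))\big]\to\E[Y]\,\E\big[f(W_{s_1},\ldots,W_{s_m})\big]
\]
whenever $Y$ is a bounded continuous function of finitely many values of $(B,\BL)$ on $[0,T]$. By density in $L^1$, this extends to every integrable $Y$ measurable with respect to $(B_t,\BL_t)_{t\leq T}$. By conditioning on that process, of which $S_n$ is a function, it extends to every integrable $\cF$-measurable $Y$. In other words, $(S_n(s_l))_{l\leq m}\to(W_{s_l})_{l\leq m}$ stably.

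Define the adapted step process $\phi^m_t=\phi_{s_{l-1}}$ for $t\in[s_{l-1},s_l)$, and $J_m=\int_0^T(\phi_t^m)^2dt$. It follows that
\[
Z_n(\phi^m)=\sum_{l=1}^m\phi_{s_{l-1}}\big(S_n(s_l)-S_n(s_{l-1})\big)\to\cN(0,J_m)\quad\text{stably}.
\]
By \eqref{eq:orth} and bounded convergence of Riemann sums, $\E[(Z_n(\phi)-Z_n(\phi^m))^2]\to\E\int_0^T(\phi_t-\phi_t^m)^2dt$ as $n\to\infty$. Hence, for $|Y|\leq1$ and $u\in\R$,
\[
\limsup_{n\to\infty}\Big|\E\big[Ye^{\mathrm iuZ_n(\phi)}\big]-\E\big[Ye^{-u^2J_m/2}\big]\Big|\leq|u|\Big(\E\int_0^T(\phi_t-\phi_t^m)^2dt\Big)^{1/2}.
\]
As $m\to\infty$, we have $\phi^m_t\to\phi_t$ boundedly at every continuity point $t<T$ of $\phi$. The right-hand side therefore tends to $0$, and $J_m\to\int_0^T\phi_t^2\,dt$. This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AE}
D.~J. Aldous and G.~K. Eagleson.
On mixing and stability of limit theorems.
\emph{Ann. Probab.}, 6:325--331, 1978.

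\bibitem{AB}
R.~Altmeyer and M.~Bibinger.
Functional stable limit theorems for quasi-efficient spectral covolatility estimators.
\emph{Stochastic Process. Appl.}, 125, 2015. arXiv:1401.2272.

\bibitem{Carroll}
R.~J. Carroll.
Adapting for heteroscedasticity in linear models.
\emph{Ann. Statist.}, 10:1224--1233, 1982.

\bibitem{FGH}
O.~F\'eron, P.~Gruet, and M.~Hoffmann.
Efficient volatility estimation in a two-factor model.
arXiv:1811.10241, 2018. Numbering refers to the arXiv text.

\bibitem{JP}
J.~Jacod and P.~Protter.
\emph{Discretization of Processes}.
Springer, 2012.

\bibitem{KSB}
R.~Kiesel, G.~Schindlmayr, and R.~H. B\"orger.
A two-factor model for the electricity forward market.
\emph{Quant. Finance}, 9:279--287, 2009.

\bibitem{LTT}
J.~Li, V.~Todorov, and G.~Tauchen.
Adaptive estimation of continuous-time regression models using high-frequency data.
\emph{J. Econometrics}, 200:36--47, 2017.

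\bibitem{MZ}
P.~A. Mykland and L.~Zhang.
Inference for continuous semimartingales observed at high frequency.
\emph{Econometrica}, 77:1403--1445, 2009.

\bibitem{RTT}
M.~Rei{\ss}, V.~Todorov, and G.~Tauchen.
Nonparametric test for a constant beta between It\^o semi-martingales based on high-frequency data.
\emph{Stochastic Process. Appl.}, 125, 2015. arXiv:1403.0349.

\bibitem{Renyi}
A.~R\'enyi.
On stable sequences of events.
\emph{Sankhy\=a Ser. A}, 25:293--302, 1963.

\bibitem{Robinson}
P.~M. Robinson.
Asymptotically efficient estimation in the presence of heteroskedasticity of unknown form.
\emph{Econometrica}, 55:875--891, 1987.

\bibitem{vdV}
A.~W. van der Vaart.
\emph{Asymptotic Statistics}.
Cambridge University Press, 1998.

\bibitem{XP}
K.-L. Xu and P.~C.~B. Phillips.
Adaptive estimation of autoregressive models with time-varying variances.
\emph{J. Econometrics}, 142:265--280, 2008.

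\bibitem{Yoshida}
N.~Yoshida.
Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations.
\emph{Ann. Inst. Statist. Math.}, 63:431--479, 2011.

\end{thebibliography}

\end{document}
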